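\documentclass[10pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\let\le\leqslant
\let\ge\geqslant
\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}[1]{\mathcal{O}(#1)}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}
\DeclareMathOperator{\lcis}{lcis}

\title{A Short Proof of the Conditional Lower Bound for\\ Longest Common Increasing Subsequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Longest Common Increasing Subsequence problem (LCIS) asks for the length of a longest strictly increasing sequence that occurs as a subsequence of two given integer sequences. Duraj, K\"unnemann and Polak proved that a strongly subquadratic algorithm for LCIS would refute the Strong Exponential Time Hypothesis (SETH).

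We give a simpler proof, which replaces their separator sequences by a two-line recursion. The key estimate concerns only one sequence at a time and follows by a single induction. The reduction is as efficient as the original one. It also recovers the known lower bounds (1) in terms of the solution size, (2) for $k$ sequences, (3) for weakly increasing subsequences, and (4) from satisfiability of branching programs.
\end{abstract}

\section{Introduction}

The longest common subsequence (LCS) of two sequences of length $n$ can be found by dynamic programming in time $\Oh{n^2}$~\cite{WF74}. Fine-grained reductions explain why this exponent has not been improved: any polynomial speed-up would carry over to the Orthogonal Vectors problem (OV), and from there to CNF satisfiability~\cite{ABV15,BK15,Wil05}. Such reductions encode each vector by a short \emph{gadget} and then join all gadgets into two long sequences. Most of the work lies in the joining step. We simplify this step for the increasing variant of LCS.

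\subsection{Longest Common Increasing Subsequence (LCIS)}

In LCIS we are given two integer sequences of length at most $n$ and must find the maximum length of a strictly increasing subsequence of both. The version with $k$ input sequences is called $k$-LCIS, and it is called $k$-LCWIS if the subsequence only has to be weakly increasing.

Yang, Huang and Chao~\cite{YHC05} solved LCIS in time $\Oh{n^2}$. Duraj~\cite{Dur20}, and then Agrawal and Gawrychowski~\cite{AG20}, saved a fractional power of $\log n$. On the hardness side, Polak~\cite{Pol18} gave a quadratic lower bound for 2-LCWIS and left the strict case open. Duraj, K\"unnemann and Polak~\cite{DKP19} settled it. Later work, such as~\cite{HNN23}, builds on their reduction, and we know of no other proof.

\subsection{Our Results}

We give a new proof of the main theorem of~\cite{DKP19}.

\begin{theorem}[\cite{DKP19}]\label{thm:main}
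Unless SETH fails, LCIS cannot be solved in time $\Oh{n^{2-\eps}}$ for any constant $\eps>0$.
\end{theorem}

It follows from an unconditional reduction, of the same asymptotic size as the one in~\cite{DKP19}.

\begin{theorem}\label{thm:red}
Given $u_1,\dots,u_n,v_1,\dots,v_n\in\{0,1\}^d$, where $n\ge2$ is a power of two, one can compute in time $\Oh{nd\log n}$ two sequences of length at most $nd(2+3\log n)$ whose LCIS has length
\[(2n-1)d-\min_{i,j}\,(u_i\cdot v_j).\]
\end{theorem}

Two recent preprints~\cite{Cla26,Ope26} report subexponential algorithms for satisfiability with bounded clause width. These would refute SETH and make Theorem~\ref{thm:main} vacuously true. We make no use of them. Theorem~\ref{thm:red} holds in every dimension, so it turns a strongly subquadratic LCIS algorithm into an exponential speed-up for CNF formulas of \emph{unbounded} width. Such a speed-up is not known to follow from those preprints (see~\cite{KPSXZ26}).

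Section~\ref{sec:main} contains the complete proof of Theorems~\ref{thm:main} and~\ref{thm:red}. The later sections show that the construction also yields the four extensions obtained in~\cite{DKP19}.

\begin{theorem}[\cite{DKP19}]\label{thm:ext}
Fix $\eps>0$, $0<\gamma\le1$, $k\ge2$ and a function $f(n)=\omega(1)$. Each of the following would refute SETH:
\begin{enumerate}
\item[(a)] an $\Oh{(n\ell)^{1-\eps}}$ time algorithm for LCIS on instances with solution size $\ell=n^{\gamma\pm o(1)}$;
\item[(b)] an $\Oh{n^{k-\eps}}$ time algorithm for $k$-LCIS;
\item[(c)] an $\Oh{n^{k-\eps}}$ time algorithm for $k$-LCWIS over alphabets of size at most $f(n)\log n$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{DKP19}]\label{thm:bp}
If LCIS can be solved in time $\Oh{n^{2-\eps}}$ for some $0<\eps<1$, then satisfiability of branching programs with $N$ variables, width $W\ge2$ and length $T$, where $(\log W)(\log T)=o(N)$, can be decided in time $2^{(1-\eps/2+o(1))N}$.
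\end{theorem}

\subsection{Discussion, Outline and Technical Contributions}

\subsubsection{Technical Challenges}

We must join gadgets $X_1,\dots,X_n$ and $Y_1,\dots,Y_n$ so that an optimal solution selects one pair $X_i,Y_j$. The padding between the gadgets has to contribute the same amount for all pairs, and less to a solution that visits further gadgets. In the weakly increasing case, four heavily repeated padding symbols suffice~\cite{Pol18}. A strictly increasing solution cannot repeat a symbol, so this approach breaks down.

The answer of~\cite{DKP19} is a pair of \emph{separator sequences}, cut into blocks so that the first $i$ blocks of one and the first $j$ blocks of the other have an LCIS of length $i+j$ plus a constant. They are built by alternating an inflation operation with the insertion of tail gadgets. The formula for all pairs of prefixes is proved by a nested induction. The separators are then inflated again, mirrored, and interleaved with the gadgets.

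\subsubsection{Technical Contributions and Proof Outline}

We need no separators, inflation or prefix formula. Suppose that $X',X''$ encode the two halves of the first list of gadgets, and $Y',Y''$ those of the second. Take a run $L$ of consecutive low integers and an equally long run $H$ of consecutive high integers, and put
\[X=L^{\odd}\,X'\,H\,L\,X''\,H^{\odd},\qquad Y=L^{\even}\,Y'\,H\,L\,Y''\,H^{\even},\]
where a superscript keeps only the integers of that parity. Each of the four ways to choose two halves collects $|H|$ padding symbols. For the converse, we bound the number of even padding symbols of a solution by looking only at $X$, and the number of odd ones by looking only at $Y$. The induction behind this bound never has to compare the two sequences.

Several ingredients come from earlier work. From~\cite{DKP19} we take the form of the combining statement (Lemma~\ref{lem:combine}), the vector gadgets, and the idea of balancing low against high padding over logarithmically many scales. From Polak~\cite{Pol18} we take the placement of high symbols followed by low ones between gadgets. The final count in Lemma~\ref{lem:combine}, where each extra gadget visited costs padding in its own sequence, is also his. Using outer padding to select one of two halves is reminiscent of the OR gadgets for LCS in~\cite{AHVW16}. Our contribution is the recursion above and its analysis in Lemmas~\ref{lem:lower} and~\ref{lem:upper}.

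\section{Preliminaries}

Juxtaposition of sequences means concatenation, and $X+s$ is $X$ with $s$ added to every symbol. \emph{Increasing} means strictly increasing, and $\lcis(X,Y)$ is the maximum length of a common increasing subsequence of $X$ and $Y$. Logarithms are binary. We may always assume $\eps<1$.

\subsection{Hardness Assumptions}\label{sec:hard}

\begin{hypothesis}[SETH~\cite{IP01,IPZ01}]
For every $\eps>0$ there is a $q$ such that satisfiability of $q$-CNF formulas with $N$ variables cannot be decided in time $\Oh{2^{(1-\eps)N}}$.
\end{hypothesis}

We use the \emph{split-and-list} reduction of Williams~\cite{Wil05}. Given a CNF formula with $d\ge1$ clauses, partition its variables into $k$ groups. For every assignment to a group, list the vector in $\{0,1\}^d$ whose $p$-th coordinate is $0$ exactly if this assignment satisfies the $p$-th clause. The formula is satisfiable if and only if one can pick a vector from each list so that no coordinate is $1$ in all of them. For $k=2$ this asks for a pair with $u\cdot v=0$. By adding unused variables we may assume that $k$ divides the number $N$ of variables. For fixed $q$, a $q$-CNF formula has only $\poly(N)$ distinct clauses.

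\section{Main Construction: Hardness of LCIS}\label{sec:main}

We first show how to join arbitrary gadgets, and then apply this to gadgets that encode vectors.

\subsection{Recursive padding}

Let $n$ be a power of two and let $\sigma,\delta$ be positive integers. Let $X_1,\dots,X_n$ and $Y_1,\dots,Y_n$ be sequences over $\{1,\dots,\sigma\}$, called \emph{gadgets}, none of which has an increasing subsequence longer than $\delta$. Integers outside $\{1,\dots,\sigma\}$ are called \emph{padding symbols}. For $m=1,2,4,\dots$ let
\[H_m=\seq{\sigma+2m\delta+1,\ \sigma+2m\delta+2,\ \dots,\ \sigma+4m\delta},\]
and let $L_m$ list the negatives of these integers in increasing order. Each of $H_m$ and $L_m$ has $m\delta$ even and $m\delta$ odd symbols, and their values are ordered as
\[\dots<L_4<L_2<L_1<\{1,\dots,\sigma\}<H_1<H_2<H_4<\cdots.\]

We define two sequences $X$ and $Y$. If $n=1$, then $X=X_1$ and $Y=Y_1$. If $n=2m$, build $X',Y'$ recursively from the first $m$ gadgets of each list, and $X'',Y''$ from the last $m$. Writing $L=L_m$ and $H=H_m$, set
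\begin{equation}\label{eq:rec}
\begin{array}{r@{\;}c@{\;}l@{\ \ }l@{\ \ }c@{\ \ }c@{\ \ }l@{\ \ }l}
X&=&L^{\odd}&X'&H&L&X''&H^{\odd},\\[2pt]
Y&=&L^{\even}&Y'&H&L&Y''&H^{\even}.
\end{array}
\end{equation}
All symbols of $X',X'',Y',Y''$ are larger than those of $L$ and smaller than those of $H$. This step adds $6m\delta=3n\delta$ padding symbols to each sequence. Hence each of $X$ and $Y$ has $3n\delta\log n$ padding symbols in total, and both can be written down in linear time.

For example, $n=2$, $\sigma=2$ and $\delta=1$ give
\[X=\seq{-5}\,X_1\,\seq{5,6,-6,-5}\,X_2\,\seq{5},\qquad Y=\seq{-6}\,Y_1\,\seq{5,6,-6,-5}\,Y_2\,\seq{6}.\]

\begin{lemma}\label{lem:lower}
For all $i,j$ we have $\lcis(X,Y)\ge 2(n-1)\delta+\lcis(X_i,Y_j)$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $n=2m$. The halves containing $X_i$ and $Y_j$ have a common increasing subsequence $Z$ of length $2(m-1)\delta+\lcis(X_i,Y_j)$. Depending on which halves these are, extend $Z$ as follows:
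\[
\begin{array}{c|cc}
 & Y' & Y''\\ \hline
X'\rule{0pt}{12pt} & Z\,H & L^{\odd}\,Z\,H^{\even}\\[2pt]
X'' & L^{\even}\,Z\,H^{\odd} & L\,Z
\end{array}
\]
Each entry is increasing, has length $|Z|+2m\delta$, and by~\eqref{eq:rec} is a subsequence of both $X$ and $Y$.
\end{proof}

For a subsequence of $X$ or $Y$, taken at fixed positions, define its \emph{spread} as the number of gadgets from which it takes a symbol, or as $1$ if there is no such gadget.

\begin{lemma}\label{lem:upper}
An increasing subsequence of $X$ with spread $g$ contains at most $(n-g)\delta$ even padding symbols. The same holds for $Y$ and odd padding symbols.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=1$ there is no padding and $g=1$. Let $n=2m$ and let $Z$ be the subsequence. All even symbols of $X$ lie in the part $X'\,H\,L\,X''$.

If $Z$ uses this copy of $H$, it cannot continue into $L\,X''$, where all symbols are smaller. So it has at most $(m-g)\delta$ even padding symbols in $X'$ and at most $m\delta$ in $H$, which makes $(n-g)\delta$. If $Z$ uses this copy of $L$, it takes nothing from $X'\,H$, and the count is the same.

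If $Z$ uses neither, let $g'$ and $g''$ be the spreads of its parts in $X'$ and $X''$. Then $g\le g'+g''$, and the count is at most $(m-g')\delta+(m-g'')\delta\le(n-g)\delta$.

For $Y$, exchange even and odd.
\end{proof}

\begin{lemma}\label{lem:combine}
$\lcis(X,Y)=2(n-1)\delta+\max_{i,j}\lcis(X_i,Y_j)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:lower} gives ``$\ge$''. Conversely, let $Z$ be a common increasing subsequence, with spread $g$ in $X$ and spread $h$ in $Y$. Let $Z_0$ be $Z$ without its padding symbols. By Lemma~\ref{lem:upper},
\[|Z|\le(n-g)\delta+(n-h)\delta+|Z_0|.\]
If $g=h=1$, then $Z_0$ is a common increasing subsequence of some $X_i$ and $Y_j$, and we are done. Otherwise we may assume by symmetry that $g\ge2$. Since $Z_0$ lies in $h$ gadgets of $Y$, we have $|Z_0|\le h\delta$, and so $|Z|\le 2(n-1)\delta$.
\end{proof}

\subsection{Vector gadgets}\label{sec:vg}

Start from the sequence $\seq{2,1}\seq{4,3}\cdots\seq{2d,2d-1}$. For $u\in\{0,1\}^d$, obtain $U(u)$ by deleting $2p$ whenever $u[p]=1$. For $v\in\{0,1\}^d$, obtain $V(v)$ by deleting $2p-1$ whenever $v[p]=1$. An increasing subsequence takes at most one symbol from each pair, so its length is at most $d$. The $p$-th pair keeps a symbol common to $U(u)$ and $V(v)$ unless $u[p]=v[p]=1$. Therefore
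\[\lcis(U(u),V(v))=d-u\cdot v.\]

\subsection{Final construction}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Apply Lemma~\ref{lem:combine} to $X_i=U(u_i)$ and $Y_j=V(v_j)$, with $\sigma=2d$ and $\delta=d$. Each sequence has at most $2nd$ gadget symbols and $3nd\log n$ padding symbols.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a CNF formula with $N$ variables and $d$ clauses. Split-and-list with two equal groups, followed by Theorem~\ref{thm:red}, gives two sequences of length $\Oh{2^{N/2}Nd}$ whose LCIS tells us whether the formula is satisfiable. An $\Oh{n^{2-\eps}}$ time algorithm for LCIS would thus decide satisfiability in time $2^{(1-\eps/2)N}\poly(N,d)$. For every fixed clause width this is $\Oh{2^{(1-\eps/3)N}}$, so SETH would fail.
\end{proof}

\section{Lower Bound for Output-Dependent Algorithms}

Here we group the vectors as in~\cite[Section~4]{DKP19}.

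\begin{proof}[Proof of Theorem~\ref{thm:ext}(a)]
Given a $q$-CNF formula, apply split-and-list with $\lceil N/(1+\gamma)\rceil$ variables in the first group. The two lists have sizes $a$ and $b$, where $ab=2^N$, $b=\Theta(a^\gamma)$, and $s=a/b$ is an integer. Their dimension is $d=\poly(N)$.

Divide the first list into $b$ groups of $s$ vectors. Let $X_i$ be the concatenation of the gadgets $U(u)$ of the $i$-th group, shifted by $2d(s-1),\dots,2d,0$ in this order. Let $Y_j$ consist of $s$ copies of $V(v_j)$ with the same shifts. An increasing subsequence stays within one shift. So we may take $\delta=d$, and $\max_{i,j}\lcis(X_i,Y_j)=d-\min_{u,v}(u\cdot v)$.

Lemma~\ref{lem:combine} gives sequences of length $n$ with $ad\le n=\Oh{ad\log a}$ and solution size $\ell=\Theta(bd)=n^{\gamma\pm o(1)}$. The assumed algorithm then decides the formula in total time $(2^{N/(1+\gamma)}+2^{(1-\eps)N})\,\poly(N)$.
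\end{proof}

\section{Hardness of $k$-LCIS and $k$-LCWIS}

For $k$ sequences it suffices to replace parity by residues modulo $k$.

\begin{proof}[Proof of Theorem~\ref{thm:ext}(b)]
Take $k$ lists of $n$ gadgets, indexed by $r\in\{0,\dots,k-1\}$. Let $H_m=\seq{\sigma+km\delta+1,\dots,\sigma+2km\delta}$, and let $L_m$ list the negatives in increasing order. Both have $m\delta$ symbols of each residue. Join the $r$-th list by the recursion
\[S_r=L^{(r)}\ S_r'\ H\ L\ S_r''\ H^{(r)},\]
where the superscript $(r)$ \emph{deletes} the symbols of residue $r$. This uses $(2k-1)n\delta\log n$ padding symbols. We claim that
\[\lcis(S_0,\dots,S_{k-1})=k(n-1)\delta+M,\]
where $M$ is the largest LCIS length over all choices of one gadget from each list.

For ``$\ge$'', argue as in Lemma~\ref{lem:lower}. Let $R$ be the set of those $r$ whose chosen gadget is in the second half. Prepend to $Z$ the symbols of $L$ with residue in $R$, and append the symbols of $H$ with residue outside $R$. The result is a subsequence of $L\,S_r''\,H^{(r)}$ for $r\in R$ and of $L^{(r)}S_r'\,H$ for $r\notin R$. It is longer than $Z$ by $km\delta$.

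For ``$\le$'', let a common increasing subsequence $Z$ have spread $g_r$ in $S_r$. The proof of Lemma~\ref{lem:upper}, with ``of residue $r$'' in place of ``even'', gives $|Z|\le\sum_r(n-g_r)\delta+|Z_0|$. If all $g_r$ equal $1$, then $|Z_0|\le M$. If some $g_r\ge2$, pick $s\ne r$. Then $|Z_0|\le g_s\delta$, and so $|Z|\le k(n-1)\delta$. This proves the claim.

As in~\cite[Section~5.2]{DKP19}, encode a vector $u$ of the $r$-th list by concatenating the decreasing runs $\seq{kp,kp-1,\dots,kp-k+1}$ for $p=1,\dots,d$ and deleting $kp-r$ whenever $u[p]=1$. We may take $\sigma=kd$ and $\delta=d$. One gadget from each list gives LCIS length $d$ if and only if no coordinate is $1$ in all $k$ vectors. With split-and-list into $k$ equal groups, the assumed algorithm decides $q$-CNF satisfiability in time $2^{(1-\eps/k)N}\poly(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}(c)]
For $m=2^t$, let $H_m$ instead list $\sigma+kt+1,\dots,\sigma+kt+k$ in order, each repeated $m\delta$ times, and let $L_m$ list the negatives in sorted order. The proof of (b) uses three facts about these sequences: they are sorted, they have $m\delta$ symbols of each residue, and all symbols of the two halves lie strictly between $L_m$ and $H_m$. These facts still hold, and no vector gadget repeats a symbol. So the proof applies to weakly increasing subsequences, with an alphabet of size at most $kd+2k\log n$.

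The sparsification lemma~\cite{IPZ01} states that, for fixed $q$ and $\eta>0$, a $q$-CNF formula can be rewritten in time $2^{\eta N}\poly(N)$ as a disjunction of at most $2^{\eta N}$ $q$-CNF formulas on the same variables, each with $\Oh{N}$ clauses. Apply it with $\eta=\eps/(2k)$. Each resulting instance has $d=\Oh{N}$, so its alphabet size is logarithmic in the length of its sequences. For large $N$ the assumed algorithm therefore applies, and the total time is $2^{(1-\eps/(2k))N}\poly(N)$.
\end{proof}

\section{Hardness from Branching Programs}

A branching program of width $W$ and length $T$ is a directed graph with $T$ layers of $W$ nodes each. Every layer reads one variable, and its outgoing edges lead to the next layer and are labeled $0$ or $1$. An assignment is accepted if some path from the start node in the first layer to the accept node in the last layer agrees with it. We follow the reachability recursion of~\cite{AHVW16,DKP19}. The inner disjunctions are implemented by disjoint alphabets, in the spirit of~\cite{AB18}, so Lemma~\ref{lem:combine} is needed only once.

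\begin{proof}[Proof of Theorem~\ref{thm:bp}]
By adding layers we may assume $T=2^t+1$. Let $a$ and $b$ be assignments to the first and second half of the variables. For nodes $x,y$ that are $2^h$ layers apart, we define sequences $A_{xy}$, depending on $a$, and $B_{xy}$, depending on $b$. Both are over $\{1,\dots,(2W)^h\}$, have length at most $(2W)^h$, and have no increasing subsequence longer than $2^h$. Moreover, $\lcis(A_{xy},B_{xy})=2^h$ if and only if some path from $x$ to $y$ agrees with $(a,b)$.

For $h=0$, let $A_{xy}$ be empty if $a$ sets the variable read at $x$ and no edge from $x$ to $y$ carries its value. Otherwise let $A_{xy}=\seq{1}$. Define $B_{xy}$ in the same way from $b$.

For $h>0$, let $z_1,\dots,z_W$ be the layer halfway between $x$ and $y$, and let $w=(2W)^{h-1}$. Let $A_{xy}$ be the concatenation, for $i=W,W-1,\dots,1$, of the pieces
\[\bigl(A_{xz_i}+(2i-2)w\bigr)\ \bigl(A_{z_iy}+(2i-1)w\bigr),\]
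and define $B_{xy}$ likewise. An increasing subsequence stays within one piece, so
\[\lcis(A_{xy},B_{xy})=\max_i\bigl(\lcis(A_{xz_i},B_{xz_i})+\lcis(A_{z_iy},B_{z_iy})\bigr),\]
and the stated properties follow by induction.

Let $x$ be the start node and $y$ the accept node. Apply Lemma~\ref{lem:combine}, with $\delta=2^t$, to the $2^{N/2}$ gadgets $A_{xy}$ and the $2^{N/2}$ gadgets $B_{xy}$. Since $(2W)^t=2^{o(N)}$, the resulting sequences have length $2^{N/2+o(N)}$ and can be built within this time. Their LCIS tells us whether some assignment is accepted.
\end{proof}

\section{Conclusion and Open Problems}

The quadratic hardness of LCIS follows from the recursion~\eqref{eq:rec} and two short inductions, and the same recursion handles any fixed number of sequences. As in~\cite{DKP19}, the padding has length $\Theta(n\delta\log n)$, whereas $\Oh{n\delta}$ suffices for two sequences in the weakly increasing case~\cite{Pol18}. We do not know whether the logarithmic factor can be avoided for LCIS.

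\end{document}
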